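\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\GB{\mathsf{GB}}
\newcommand\KM{\mathsf{KM}}
\newcommand\KMCC{\mathsf{KMCC}}
\newcommand\KP{\mathsf{KP}}
\newcommand\ZF{\mathsf{ZF}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\PA{\mathsf{PA}}
\newcommand\CH{\mathsf{CH}}
\newcommand\SOR{\mathsf{SOR}}
\newcommand\ACA{\mathsf{ACA}}
\newcommand\ATR{\mathsf{ATR}}
\newcommand\PnCA[1]{\Pi^1_{#1}\text{-}\mathsf{CA}}
\newcommand\SnAC[1]{\Sigma^1_{#1}\text{-}\mathsf{AC}}
\newcommand\Vrm{\mathrm{V}}
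\newcommand\Lrm{\mathrm{L}}
\newcommand\HOD{\mathrm{HOD}}
\newcommand\Ical{\mathcal{I}}
\newcommand\Jcal{\mathcal{J}}
\newcommand\Mcal{\mathcal{M}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\Wcal{\mathcal{W}}
\newcommand\Xcal{\mathcal{X}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\forces{\Vdash}
\renewcommand\phi{\varphi}

\title[A short proof of non-tightness]{A short proof of non-tightness in class theory and second-order arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theory is tight when no two inequivalent extensions of it in its own language are bi-interpretable. Freire and Williams proved that tightness fails for $\GB$, for $\ACA_0$, and for their extensions by $\Sigma^1_k$-Comprehension and $\Sigma^1_k$-Collection, even in the presence of Replacement or Induction for all second-order formulae. We give one short proof for all of these theories. A Skolem hull takes the place of fine structure, a diagonal argument takes the place of the analysis of class well-orders in forcing extensions, and the construction is carried out only once, over $\Vrm_\kappa$.
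\end{abstract}

\maketitle

\section{Introduction}

The methods of G\"odel and Cohen show that incompatible set theories can interpret one another, as $\ZFC+\CH$ and $\ZFC+\neg\CH$ do. But a trip through both interpretations need not end in the universe where it began. A \emph{bi-interpretation} is a pair of interpretations for which it does: each of the two composites is provably isomorphic to the identity interpretation, by a definable map. The same notion applies to a pair of structures, with truth in place of provability. In this article interpretations never use parameters, and ``definable'' means definable without parameters unless we say otherwise.

\begin{definition*}
A theory is \emph{tight} if extensions of it in its own language are deductively equivalent whenever they are bi-interpretable. It is \emph{semantically tight} if models of it are isomorphic whenever they are bi-interpretable.
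\end{definition*}

\begin{theorem*}[Visser \cite{Vis}, Enayat \cite{Ena,EnaC}]
The theories $\PA$, $\mathsf Z_2$, $\ZF$, and $\KM$ with Class Collection are tight and semantically tight.\footnote{The result was first stated for $\KM$ alone. The corrected proof in \cite{EnaC} uses a weak form of Class Collection.}
\end{theorem*}

Enayat asked whether these theories can be weakened without losing tightness. Freire and Hamkins \cite{FH} showed that Zermelo set theory and $\ZFC$ without Powerset are not tight. Freire and Williams \cite{FW} then treated the fragments of $\KM$ and $\mathsf Z_2$ with restricted Comprehension. Our purpose is to give a simpler proof of their three main theorems. The notation is recalled in Section~\ref{sec:review}.

\begin{maintheorem}[Freire--Williams]\label{main:semantic}
Suppose that $\kappa$ is inaccessible and $\Vrm_\kappa\models\Vrm=\HOD$. Let $T$ be $\GB$, or $\KM_k$ for some $k\ge1$. Then the minimum model of $T$ over $\Vrm_\kappa$ has an extension by a Cohen-generic class which satisfies $T$ and is bi-interpretable with it. In particular $T$ is not semantically tight.
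\end{maintheorem}

\begin{maintheorem}[Freire--Williams]\label{main:class}
Suppose that $\KM$ is consistent, and let $k\ge1$. None of $\GB$, $\KM_k$, and $\KM_k+\Sigma^1_k$-Class Collection is tight, with or without Replacement for all second-order formulae.
\end{maintheorem}

The consistency hypothesis is tacit in \cite{FW}. It costs nothing, because the conclusion for all $k$ implies it (Remark~\ref{rem:con}).

\begin{maintheorem}[Freire--Williams]\label{main:arith}
Let $k\ge1$. None of $\ACA_0$, $\PnCA k_0$, and $\PnCA k_0+\SnAC k_0$ is tight, with or without Induction for all second-order formulae.
\end{maintheorem}

We keep the basic idea of \cite{FW}. A model which defines a list of its own classes can define a Cohen generic over itself, as in Feferman \cite{Fef}, and if the extension can recover the list then the two models are bi-interpretable. To obtain the list uniformly, Freire and Williams unroll their models into models of a weak set theory, and apply there Jensen's $\Sigma_k$ uniformization theorem \cite{Jen}. To recover it they use the theory of tame class forcing and the theorem of Hamkins and Woodin \cite{HW} that such forcing adds no order types of class well-orders. They do this first over $\Vrm_\kappa$ and then over arbitrary models, with separate constructions for $\GB$, $\ACA$, and $\PnCA1$.

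Three observations remove this machinery. First, a hull under finitely many Skolem functions lists its own classes, namely by the terms that produce them. The complexity of the functions does not matter. Second, by diagonalization no class of a Cohen extension lists all the classes of the ground model. This alone shows that the ground model is the constructible part of the extension. Third, one pair of models is enough, since their complete theories witness non-tightness.

The first and third observations have close precedents. Enayat and \L e\l yk \cite{EL} prove non-tightness for fragments of bounded quantifier complexity, using submodels of definable elements in the manner of Paris and Kirby \cite{PK} and passing to complete theories. Their models define the standard cut, so their argument does not reach theories with full Induction or second-order Replacement. Glazer and Meadows \cite{GM} combine definable enumerations, definable generics, and ground model definability to treat first-order set theories with full Set Induction. Their models are definably countable, which second-order Replacement forbids.

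Section~\ref{sec:review} sets up the little that we need of constructibility and forcing. The construction is in Section~\ref{sec:semantic}. Sections~\ref{sec:class} and~\ref{sec:arith} deduce non-tightness for class theory and for arithmetic, and Section~\ref{sec:final} comments on the scope of the method.

\section{Review of class theories and class forcing}\label{sec:review}

Our language has a sort for sets and a sort for classes. We take $\neg,\wedge,\exists$ as primitive and treat equality of classes as an abbreviation for coextension. A formula without class quantifiers is \emph{first-order}, or $\Sigma^1_0$. The $\Sigma^1_{k+1}$ formulae are those of the form $\exists\bar Z\,\neg\phi$ with $\phi\in\Sigma^1_k$. The \emph{slices} of a class $B$ are the classes $(B)_a=\{x:(a,x)\in B\}$. All schemata allow set and class parameters.

\begin{definition}
The theory $\GB$ consists of $\ZFC$ for sets, Extensionality for classes, Replacement for class functions, and first-order Comprehension. Adding Comprehension for all formulae gives $\KM$, and adding it for $\Sigma^1_k$ formulae gives $\KM_k$. The theory $\KMCC_k$ is $\KM_k$ together with \emph{Class Collection}
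\[
\forall x\,\exists Z\,\phi(x,Z)\ \to\ \exists B\,\forall x\,\exists i\,\phi(x,(B)_i)
\]
for $\phi\in\Sigma^1_k$. We write $\SOR$ for Replacement for all second-order formulae.
\end{definition}

From now on $\kappa$ is either inaccessible or $\omega$, $M=\Vrm_\kappa$, and $\lhd$ is a well-order of $M$ of type $\kappa$ which is definable in $(M,\in)$. There is such an order if $\kappa=\omega$ or $M\models\Vrm=\HOD$.

\begin{definition}
A \emph{model} is a family $\Xcal\subseteq\Pcal(M)$ such that $(M,\Xcal)$ satisfies first-order Comprehension. We identify $\Xcal$ with this structure. A \emph{code} for $\Xcal$ is a set $E\subseteq M$ with $\Xcal=\{(E)_a:a\in M\}$. The model is \emph{self-coding} if it has a code which is definable in $\Xcal$.
\end{definition}

Let $T_0$ be first-order Comprehension, and for $k\ge1$ let $T_k$ be $\Sigma^1_k$-Comprehension together with $\Sigma^1_k$-Class Collection. If $\kappa$ is inaccessible then every model satisfies $\GB+\SOR$, so for $k\ge1$ every model of $T_k$ satisfies $\KMCC_k+\SOR$.

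We use two standard facts of syntax. In any model the $\Sigma^1_k$ formulae are closed, up to equivalence, under conjunction and disjunction with first-order formulae and under existential set quantifiers. (For $k\ge1$, trade $x$ for the class $\{x\}$.) Also, over $M$ each $T_k$ is equivalent to a single sentence. Indeed, first-order Comprehension reduces to Bernays's finitely many class existence axioms, and the other two schemata reduce to their instances for a universal $\Sigma^1_k$ formula.

\subsection{Constructible classes}

Build $\Lrm(M)$ starting from $\Lrm_0(M)=M$. The order $\lhd$ extends to the canonical well-order $<_\Lrm$ of $\Lrm(M)$, of which each $\Lrm_\beta(M)$ is an initial segment. Let $\chi(m)$ be the conjunction of ``$m$ is transitive and $\Vrm=\Lrm(m)$'' with finitely many axioms of $\KP$, including Extensionality, that suffice for the usual absolute definitions of rank, of this hierarchy, and of its well-order. Thus a transitive model of $\chi(M)$ of height $\beta$ equals $\Lrm_\beta(M)$ and defines $<_\Lrm$ correctly. See \cite[Chapter II]{Bar} and \cite[Chapter 13]{Jec}. We code these structures as in the classical definition of the well-order of the constructible reals \cite{Add}.

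\begin{definition}
A \emph{level} is a pair $(R,J)$ such that $R$ is a well-founded relation on $M$ and, for some $m$, we have $(M,R)\models\chi(m)$ and $J$ is an isomorphism from $(M,\in)$ onto the $R$-members of $m$. A class \emph{occurs} in the level if it is a slice of
\[
\{(a,x):J(x)\mathrel R a\}.
\]
\end{definition}

The Mostowski collapse of a level sends $J(x)$ to $x$ and $m$ to $M$, so its range is some $\Lrm_\beta(M)$. The classes that occur in the level are exactly the subsets of $M$ in $\Lrm_\beta(M)$. They therefore form a $<_\Lrm$-initial segment of $\Pcal(M)\cap\Lrm(M)$.

Being a level is expressed by a second-order formula, with well-foundedness read as ``every nonempty class has an $R$-minimal member''. A level that belongs to a model satisfies this formula there. Call the model \emph{correct} if, conversely, only levels satisfy the formula there. When $\kappa>\omega$ every model is correct, because the range of a descending $\omega$-sequence is an element of $M$. Call a model \emph{constructible} if it is correct and satisfies the sentence ``every class occurs in a level''.

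\begin{lemma}\label{lem:L}
\leavevmode
\begin{enumerate}
\item $\Pcal(M)\cap\Lrm(M)$ is a constructible model of every $T_k$.
\item Every constructible model is a $<_\Lrm$-initial segment of $\Pcal(M)\cap\Lrm(M)$, and defines the order $<_\Lrm$ on its classes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Correctness follows from the absoluteness of well-foundedness. Now work in $\Lrm(M)$. Separation gives Comprehension, and choosing $<_\Lrm$-least witnesses gives Class Collection. Given $A\subseteq M$, use reflection to find $\Lrm_\theta(M)\models\chi(M)$ containing $A$. Take an elementary submodel of size $\kappa$ including $M\cup\{M,A\}$ and copy it onto $M$. The result is a level in which $A$ occurs.

(2) A model containing a level contains all the classes that occur in it. So a constructible model is a union of initial segments, and any two of its classes occur in a common level of the model. Their order can be read off from any such level.
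\end{proof}

\subsection{Class forcing}

We need only Cohen forcing, for which the classical definitions \cite{Fef} give everything directly. Let $\Pbb\subseteq M$ consist of the binary sequences of length less than $\kappa$, and let $p,q$ range over $\Pbb$. A chain $G\subseteq\Pbb$ closed under initial segments is \emph{generic} over a model $\Xcal$ if it meets every dense subclass of $\Pbb$ in $\Xcal$. Put
\[
\tau^G=\{x:(p,x)\in\tau\text{ for some }p\in G\},\qquad \Xcal[G]=\{\tau^G:\tau\in\Xcal\}.
\]
The names $\Pbb\times A$ and $\{(p,p):p\in\Pbb\}$ show that $\Xcal\cup\{G\}\subseteq\Xcal[G]$. Since $\Pbb\setminus G$ is dense, $G\notin\Xcal$.

Define forcing in $\Xcal$ as follows. An atomic statement about sets is forced just when it is true, and
\begin{align*}
p\forces x\in\tau\quad&\text{iff}\quad (q,x)\in\tau\text{ for some }q\subseteq p,\\
p\forces\phi\wedge\psi\quad&\text{iff}\quad p\forces\phi\text{ and }p\forces\psi,\\
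p\forces\neg\phi\quad&\text{iff}\quad \text{no }q\supseteq p\text{ forces }\phi,\\
p\forces\exists x\,\phi(x)\quad&\text{iff}\quad p\forces\phi(x)\text{ for some }x\in M,\\
p\forces\exists Z\,\phi(Z)\quad&\text{iff}\quad p\forces\phi(\tau)\text{ for some }\tau\in\Xcal.
\end{align*}
Whatever $p$ forces, so do its extensions.

\begin{lemma}\label{lem:forcing}
Let $k\ge0$ and let $G$ be generic over a model $\Xcal$ of $T_k$. For every $\Sigma^1_k$ formula $\phi$,
\[
\Xcal[G]\models\phi(\bar x,\bar\tau^G)\quad\text{iff}\quad\text{some }p\in G\text{ forces }\phi(\bar x,\bar\tau).
\]
Moreover, $\Xcal[G]$ is a model of $T_k$.
\end{lemma}

\begin{proof}
If $\phi$ is first-order then so is $p\forces\phi$. The statement $p\forces\exists\bar Z\,\neg\psi$ unfolds as $\exists\bar\tau\,\neg\exists q\supseteq p\,(q\forces\psi)$. So by induction on $n$, forcing a $\Sigma^1_n$ formula is a $\Sigma^1_n$ property.

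We prove the equivalence by induction along the subformulae of $\phi$. Every case but negation is immediate, as $G$ is a chain closed under initial segments. For a subformula $\neg\psi$, the conditions forcing $\psi$ form a class of $\Xcal$ by Comprehension. Hence so do the conditions forcing either $\psi$ or $\neg\psi$. This class is dense, so $G$ contains a condition of one of the two kinds. Being a chain, it cannot contain both kinds.

Comprehension follows, since $\{x:\Xcal[G]\models\phi(x)\}$ has the name $\{(p,x):p\forces\phi(x)\}$, which is in $\Xcal$. For Class Collection let $k\ge1$ and suppose $\Xcal[G]\models\forall x\,\exists Z\,\phi(x,Z)$. The class $S=\{(p,x):p\forces\exists Z\,\phi(x,Z)\}$ is in $\Xcal$. By Class Collection in $\Xcal$ there is $B\in\Xcal$ such that for every $(p,x)\in S$ we have $p\forces\phi(x,(B)_i)$ for some $i$. For each $x$ there is $p\in G$ with $(p,x)\in S$, so some $((B)_i)^G$ is a witness for $x$. These classes are the slices of $\{(i,z):z\in((B)_i)^G\}$, which lies in $\Xcal[G]$ by Comprehension from $B$ and $G$.
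\end{proof}

The next lemma is a class version of the familiar fact that a forcing of size $\kappa$ cannot collapse $2^\kappa$ to $\kappa$.

\begin{lemma}\label{lem:diagonal}
Let $G$ be generic over a model $\Xcal$, and let $B\in\Xcal[G]$. Then some class of $\Xcal$ is not a slice of $B$.
\end{lemma}

\begin{proof}
Write $B=\tau^G$ and consider the class
\[
D=\{(p,i):p\forces (i,(p,i))\notin\tau\}\in\Xcal.
\]
Fix $i$. Call $q$ \emph{good} if it forces $(i,x)\notin\tau$ for some $x\in D$, or forces $(i,x)\in\tau$ for some $x\notin D$. The good conditions form a class of $\Xcal$. Given $p$, let $x=(p,i)$. If $x\in D$ then $p$ is good, and if $x\notin D$ then some extension of $p$ is good. So $G$ contains a good condition, and $(B)_i\ne D$.
\end{proof}

\section{Semantic non-tightness in class theory}\label{sec:semantic}

We continue to allow $\kappa=\omega$ until Subsection~\ref{sub:minimum}, so that the construction need not be repeated for arithmetic.

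\subsection{A self-coding model}

\begin{lemma}\label{lem:hull}
Every constructible model $\Wcal$ of $T_k$ includes a self-coding constructible model of $T_k$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the sentence ``$T_k$ holds and every class occurs in a level''. For each subformula $\exists Z\,\phi(Z,\bar x,\bar Y)$ of $\sigma$, let $h_\phi(\bar x,\bar Y)$ be the $<_\Lrm$-least witness in $\Wcal$, if there is a witness. Let $\Xcal$ be the closure of $\{\emptyset\}$ under these finitely many partial functions, with $\bar x$ ranging over all of $M$. By the Tarski--Vaught argument the subformulae of $\sigma$, among them ``is a level'', are absolute between $\Xcal$ and $\Wcal$. Thus $\Xcal$ is a constructible model of $T_k$. For arguments in $\Xcal$, the least witness in $\Wcal$ lies in $\Xcal$ and so is also the least witness in $\Xcal$. By Lemma~\ref{lem:L}(2), the restriction of each $h_\phi$ to $\Xcal$ is therefore definable in $\Xcal$.

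Each class of $\Xcal$ is the last entry of a finite sequence $A_0=\emptyset,A_1,\dots,A_\ell$ produced by instructions of the form
\[
A_n=h_\phi(\bar x,A_{n_1},\dots,A_{n_r}),\qquad n_1,\dots,n_r<n.
\]
Call the list of the instructions $(\phi,\bar x,n_1,\dots,n_r)$ a \emph{program}, and the sequence its \emph{run}. A program is an element of $M$ and has at most one run. A run is a finite sequence from $\Xcal$, so it is represented by the single class $\bigcup_{n\le\ell}\{n\}\times A_n$ of $\Xcal$. As there are only finitely many $h_\phi$, one formula says in $\Xcal$ that a class represents the run of a given program. Hence
\[
E=\{(t,x):t\text{ is a program with a run whose last entry contains }x\}
\]
is definable in $\Xcal$. Its slices are exactly the classes of $\Xcal$.
\end{proof}

\subsection{The bi-interpretation}

The generic and the interpretations in the next lemma are those of \cite[Section 3.1]{FW}.

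\begin{lemma}\label{lem:biint}
Let $E$ be a code for a model $\Xcal$. There is a generic $G$ over $\Xcal$ which is first-order definable in $(M,\in,E)$. If $E$ is definable both in $\Xcal$ and in $\Xcal[G]$, then these models are bi-interpretable.
\end{lemma}

\begin{proof}
Let $\langle a_\xi:\xi<\kappa\rangle$ enumerate $M$ in the order $\lhd$. Let $p_\xi$ be the $\lhd$-least condition in $(E)_{a_\xi}$ extending $\bigcup_{\eta<\xi}p_\eta$, or this union itself if there is none. Since $\kappa$ is regular, the unions are conditions and the proper initial parts of the recursion belong to $M$. So the family $G$ of initial segments of the $p_\xi$ is first-order definable from $E$, and it is generic by construction. The code
\[
F=\{(a,x):x\in((E)_a)^G\}
\]
for $\Xcal[G]$ is then first-order definable from $E$ as well.

For $H\in\{E,F\}$ let $M_H$ be the following structure. Its sets are those of $M$. Its classes are the indices $a$ such that $(H)_b\ne(H)_a$ for all $b\lhd a$, and $x$ belongs to the class $a$ when $x\in(H)_a$.\footnote{To keep the two sorts disjoint, tag their elements with $0$ and $1$.} Fixing the sets and sending each class to its least index gives isomorphisms
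\[
f:\Xcal\cong M_E\qquad\text{and}\qquad g:\Xcal[G]\cong M_F.
\]
Suppose that both models define $E$, and hence $F$. Let $\Jcal$ be the definition of $M_F$ in $\Xcal$, and let $\Ical$ be the definition of $M_E$ in $\Xcal[G]$. Because $g$ fixes the sets, applying $\Ical$ inside $M_F$ also yields $M_E$. So the composite interpretation in $\Xcal$ yields $M_E$, and $\Xcal$ defines the isomorphism $f$ onto it. Symmetrically, the composite in $\Xcal[G]$ yields $M_F$, and $\Xcal[G]$ defines $g$.
\end{proof}

\begin{theorem}\label{thm:pair}
Let $\Xcal$ be a constructible model of $T_k$ with a definable code $E$, and let $G$ be the generic of Lemma~\ref{lem:biint}. Suppose that $\Xcal[G]$ is correct, as is automatic when $\kappa>\omega$. Then $\Xcal$ and $\Xcal[G]$ are bi-interpretable models of $T_k$ which are not elementarily equivalent.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:forcing}, $\Xcal[G]\models T_k$. We claim that the formula ``$A$ occurs in a level'' defines $\Xcal$ in $\Xcal[G]$. Every class of $\Xcal$ satisfies it. Conversely, consider a level in $\Xcal[G]$. The classes that occur in it are the slices of one class of $\Xcal[G]$, so by Lemma~\ref{lem:diagonal} they omit some $D\in\Xcal$. They form a $<_\Lrm$-initial segment, so they all precede $D$. By Lemma~\ref{lem:L}(2) they all belong to $\Xcal$. This proves the claim.

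Relativizing the definition of $E$ to this formula defines $E$ in $\Xcal[G]$, so the two models are bi-interpretable by Lemma~\ref{lem:biint}. Since $G\notin\Xcal$, they disagree on whether every class occurs in a level.
\end{proof}

\subsection{Minimum models}\label{sub:minimum}

Let $\kappa$ be inaccessible. Lemmas~\ref{lem:L} and~\ref{lem:hull} and Theorem~\ref{thm:pair} already show that $\KMCC_k+\SOR$ and its subtheories are not semantically tight. To obtain Main Theorem~\ref{main:semantic} as stated we must recall what the minimum model of $\KM_k$ is. Nothing in this subsection is used later.

\begin{theorem*}[Ratajczyk \cite{Rat}]
Let $k\ge1$, and let $\alpha>\kappa$ be least such that $\Lrm_\alpha(M)$ satisfies $\KP$, $\Sigma_k$-Separation, and $\Sigma_k$-Collection. Then $\Mcal_k=\Pcal(M)\cap\Lrm_\alpha(M)$ is the least model of $\KM_k$ over $M$.\footnote{This is the formulation in \cite[Section 3.2]{FW}. See also \cite{Wil} for an account of Ratajczyk's work.}
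\end{theorem*}

\begin{proof}[Proof of Main Theorem~\ref{main:semantic}]
The proof of Lemma~\ref{lem:L}(1) goes through inside $\Lrm_\alpha(M)$ and shows that $\Mcal_k$ is a constructible model of $T_k$. Indeed, $\Sigma^1_k$ formulae are $\Sigma_k$ there, and in place of reflection we use that $\Sigma_1$-Separation makes $\Lrm_\theta(M)$ admissible for cofinally many $\theta<\alpha$ \cite[Section V.7]{Bar}. By minimality, the submodel given by Lemma~\ref{lem:hull} is $\Mcal_k$ itself. So $\Mcal_k$ is self-coding and Theorem~\ref{thm:pair} applies.

The minimum model $\Mcal_0$ of $\GB$ consists of the classes definable in $(M,\in)$ with parameters. It has the code $E=\{((\phi,\bar a),x):M\models\phi[x,\bar a]\}$. As Mostowski \cite{Mos} observed, every model defines $E$ by the same formula: some class obeying Tarski's clauses for the subformulae of $\phi$ declares $\phi[x,\bar a]$ true. By Lemmas~\ref{lem:forcing} and~\ref{lem:biint}, $\Mcal_0$ is bi-interpretable with a model $\Mcal_0[G]$ of $\GB$. The two disagree on whether every class is a slice of $E$.
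\end{proof}

\section{Non-tightness in class theory}\label{sec:class}

\begin{lemma}\label{lem:complete}
If a theory has two bi-interpretable models which are not elementarily equivalent, then neither it nor any subtheory in the same language is tight.
\end{lemma}

\begin{proof}
The complete theories of the two models are distinct. Since no parameters are involved, each interpretation translates the sentences true in one model into sentences true in the other. The assertions that the two definable maps are isomorphisms are likewise sentences true in the respective models. So the complete theories are bi-interpretable.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:class}]
Fix $k\ge1$. Suppose first that there is an inaccessible $\kappa$. Passing to $\Lrm$, we may assume that $M=\Lrm_\kappa$ and that $\lhd$ is its canonical well-order. Apply Lemma~\ref{lem:hull} to $\Wcal=\Pcal(M)\cap\Lrm(M)$, and then Theorem~\ref{thm:pair}. We obtain two bi-interpretable models of $\KMCC_k+\SOR$ which are not elementarily equivalent. Every theory in the statement is a subtheory of $\KMCC_k+\SOR$, so Lemma~\ref{lem:complete} finishes the proof.

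Now assume only that $\KM$ is consistent. By Marek and Mostowski \cite{MM}, so is $\ZFC^-$ (that is, $\ZFC$ with Collection and without Powerset) together with ``$\kappa$ is inaccessible and $\Vrm_\kappa$ exists''. Restricting to $\Lrm$ gives a structure $\mathfrak A$ which satisfies this theory and $\Vrm=\Lrm$. Carry out the construction inside $\mathfrak A$. Powerset was needed only to make $\Wcal$ a set, and a definable class serves equally well. Indeed, Lemma~\ref{lem:hull} evaluates only finitely many formulae in $\Wcal$, and the hull is a set by Replacement, being indexed by programs.

The formulae defining the interpretations and the isomorphisms depend only on $k$, so they are standard. On standard formulae the satisfaction relation of $\mathfrak A$ for a structure agrees with the external one. Viewed externally, then, the two structures built in $\mathfrak A$ are bi-interpretable, satisfy $\KMCC_k+\SOR$, and disagree on whether every class occurs in a level. Again Lemma~\ref{lem:complete} applies.
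\end{proof}

\begin{remark}\label{rem:con}
An inconsistent theory is tight. So if no $\KMCC_k$ is tight, then $\bigcup_k\KMCC_k$ is consistent. This union proves $\KM$, because Class Collection makes every formula equivalent to a $\Sigma^1_k$ formula for some $k$. Thus the hypothesis of Main Theorem~\ref{main:class} is necessary.
\end{remark}

\begin{remark}
As in \cite{FW}, the two extensions can be taken to be finitely axiomatized over $\SOR$. Let $\sigma$ be the conjunction of a finite axiomatization of $\KMCC_k$, ``every class occurs in a level'', and the assertion that $f$ is an isomorphism onto the composite interpretation. Let $\rho$ be the corresponding sentence for $g$, with the middle conjunct negated. The interpretations $\Ical$ and $\Jcal$ fix the sets, so they translate instances of $\SOR$ into consequences of $\SOR$. Also $\sigma$ implies $(\sigma^\Ical)^\Jcal$, and $\rho$ implies $(\rho^\Jcal)^\Ical$. Hence $\SOR+\sigma+\rho^\Jcal$ and $\SOR+\rho+\sigma^\Ical$ are bi-interpretable. They contradict each other, and they hold in $\Xcal$ and $\Xcal[G]$ respectively.
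\end{remark}

\section{Non-tightness in second-order arithmetic}\label{sec:arith}

Let $\kappa=\omega$. Ackermann's bijection identifies $(\Vrm_\omega,\in)$ with $(\omega,+,\times)$ in such a way that each structure defines the relations of the other. Our models are then the $\omega$-models of $\ACA_0$, and they all satisfy full Induction. For $k\ge1$ a model of $T_k$ satisfies $\PnCA k_0$, by taking complements. It also satisfies $\SnAC k_0$, the schema
\[
\forall x\,\exists Z\,\phi(x,Z)\to\exists B\,\forall x\,\phi(x,(B)_x)\qquad(\phi\in\Sigma^1_k).
\]
To see this, take $B$ from Class Collection, form $\{(x,i):\phi(x,(B)_i)\}$, and select the least $i$ for each $x$.

The one new point is that correctness is no longer automatic. We use the fact that $\ATR_0$, and hence $\PnCA1_0$, proves that of any two countable well-orders one is isomorphic to an initial segment of the other \cite[Theorem V.6.8]{Sim}.

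\begin{lemma}\label{lem:correct}
Let $k\ge1$ and let $G$ be generic over a constructible model $\Xcal$ of $T_k$. Then $\Xcal[G]$ is correct.
\end{lemma}

\begin{proof}
Suppose that $\Xcal[G]$ regards $(R,J)$ as a level although $N=(M,R)$ is ill-founded. Since $N$ has a rank function, its ordinals are ill-founded, but $\Xcal[G]$ regards them as well-ordered. Take any level in $\Xcal$, say of height $\beta$. By Lemma~\ref{lem:forcing} we can compare its ordinals with those of $N$ inside $\Xcal[G]$. An ill-founded order does not embed in $\beta$, so $\beta$ is isomorphic to an initial segment of the ordinals of $N$.

The isomorphism $J$ ensures that $N$ has standard natural numbers. So by induction on $\xi<\beta$, the $\xi$-th stage of the constructible hierarchy of $N$ collapses to the true $\Lrm_\xi(M)$. Every class that occurs in the chosen level is therefore a slice of $\{(a,x):J(x)\mathrel Ra\}$. As the level was arbitrary, so is every class of $\Xcal$. This contradicts Lemma~\ref{lem:diagonal}.
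\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:arith}]
Lemmas~\ref{lem:L} and~\ref{lem:hull} give a self-coding constructible model of $T_k$. By Lemma~\ref{lem:correct}, Theorem~\ref{thm:pair} applies to it. So $\PnCA k_0+\SnAC k_0$ with full Induction has two bi-interpretable models which are not elementarily equivalent. Apply Lemma~\ref{lem:complete}.
\end{proof}

\section{Final remarks}\label{sec:final}

The restriction on Comprehension is essential at one point of the proof: Lemma~\ref{lem:hull} needs $T_k$ to be a single sentence. The lemma must fail for full Comprehension, since by Cantor's argument no model contains a code for itself. Second-order Replacement and Induction escape this obstacle because they hold in every model over $\Vrm_\kappa$ and so need not be preserved by the hull.

We have obtained the exact consistency hypothesis for Main Theorem~\ref{main:class} as a whole, but have not tried to find it for each theory separately. Nor does the method address proper subtheories of $\KM$ or $\mathsf Z_2$ whose Comprehension axioms are of unbounded complexity. In first-order arithmetic, Gruza, Ko\l odziejczyk, and \L e\l yk \cite{GKL} have shown that some proper subtheories of $\PA$ are tight.

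\end{document}
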